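\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\MTW}{\mathsf{MTW}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Convergence of parabolic optimal transport]{A short proof of convergence for parabolic optimal transport on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Streets and Warren that, under the strong MTW condition and the stay-away property, the parabolic optimal transport flow on a closed manifold exists for all time and converges exponentially to the optimal potential. In cost-exponential coordinates the second derivative estimate comes down to one exact identity. The ratio of densities solves a heat equation in divergence form, so the Poincar\'e inequality gives the convergence in every dimension. The flow itself is then used to show that the limit map is one-to-one and optimal.
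\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that the parabolic Monge-Amp\`ere flow of Kim, Streets and Warren \cite{KSW} converges to the optimal transport map. Fix closed connected Riemannian manifolds $(M,g)$ and $(\bar M,\bar g)$ of dimension $n\geq1$, and a Borel cost $c:M\times\bar M\to\R\cup\{+\infty\}$. Let $N$ be the open set of points near which $c$ is finite and $C^\infty$, and let $\sing(c)$ be its complement. Given smooth positive probability measures $\rho$ on $M$ and $\bar\rho$ on $\bar M$, the transport problem is to minimize
\[
\int_M c(x,F(x))\,\rho
\]
over maps with $F_\#\rho=\bar\rho$. We use the same letter for a measure and for its density in a chart.

A minimizer $T$ is sought in terms of a potential $u:M\to\R$, through
\begin{equation}\label{eq:T}
u_i(x)+c_i(x,T(x))=0,\qquad (x,T(x))\in N.
\end{equation}
Plain indices stand for derivatives on $M$ and barred indices for derivatives on $\bar M$. For \eqref{eq:T} to determine $T$, one assumes that
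\begin{align}
&\bar x\mapsto D_xc(x,\bar x)\text{ is injective on }\{\bar x:(x,\bar x)\in N\}\text{ for each }x;\label{eq:twist}\\
&\det c_{i\bar s}\neq0\text{ on }N.\label{eq:nondeg}
\end{align}
Put
\begin{equation}\label{eq:theta}
w_{ij}=u_{ij}+c_{ij}(x,T),\qquad
\theta[u]=\ln\det w_{ij}+\ln\frac{\bar\rho(T)}{\rho(x)\,|\det c_{i\bar s}(x,T)|}.
\end{equation}
When $T$ is a diffeomorphism and $w>0$, the constraint $T_\#\rho=\bar\rho$ is the Monge-Amp\`ere type equation $\theta[u]=0$. Ma, Trudinger and Wang \cite{MTW} found the condition on $c$ that yields second derivative estimates for this equation. Loeper \cite{Lo} proved that its weak form is necessary for regularity, and Kim and McCann \cite{KM} recognized it as a curvature condition. The associated flow is
\begin{equation}\label{eq:flow}
u_t=\theta[u].
\end{equation}
We prove the following result, which is \cite[Theorem 1.1]{KSW}. The terms in it are defined in Section~\ref{S:pre}.

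\begin{theorem}[Kim, Streets and Warren]\label{main}
Suppose that $c$ satisfies \eqref{eq:twist} and \eqref{eq:nondeg}, is locally semi-concave where it is finite, satisfies $\MTW(\delta)$ for some $\delta>0$, and has the stay-away property. Let $u_0\in C^2(M)$ be locally strictly $c$-convex. Then \eqref{eq:flow} has a unique solution $u$ on $M\times[0,\infty)$ with $u(\cdot,0)=u_0$. There are $\beta>0$ and $u_\infty\in C^\infty(M)$ such that, for every $m$ and every $\tau>0$,
\begin{equation}\label{eq:conclusion}
\|u(\cdot,t)\|_{C^m}\leq C_{m,\tau},\qquad
\|u(\cdot,t)-u_\infty\|_{C^m}\leq C_{m,\tau}e^{-\beta t}\qquad(t\geq\tau).
\end{equation}
If $u_0$ is smooth, then $u$ is smooth up to $t=0$ and one may take $\tau=0$. The limit solves $\theta[u_\infty]=0$, and its map $T_\infty$ is a diffeomorphism and is the unique optimal map from $\rho$ to $\bar\rho$.
\end{theorem}

\begin{remark}
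Since $u_0$ is only $C^2$, a \emph{solution} means a continuous function which, for $t>0$, is smooth, is locally strictly $c$-convex and satisfies \eqref{eq:flow}. Connectedness is implicit in \cite{KSW}. Semi-concavity will be used only to know that $c$ is continuous on the set where it is finite. Examples include $\dist^2/2$ and the reflector antenna cost $-\log|x-\bar x|$ on the round sphere; see \cite[Corollary 1.2]{KSW}.
\end{remark}

The proof in \cite{KSW} rests on two long computations. One applies the linearized operator to the tensor $w$, following \cite{MTW}. The other is a Li-Yau Harnack inequality for a time-dependent conformal metric, which needs $n\geq3$ and a separate device for $n=2$; the Krylov-Safonov Harnack inequality is mentioned there as an alternative. On domains with boundary, Kitagawa \cite{Kt} proved long-time existence, and Abedin and Kitagawa \cite{AK} obtained the exponential rate from a differential Harnack inequality. Recently Bhattacharya, Warren and Weser \cite{BWW} extended the flow to immersed Lagrangian submanifolds. They use the geometric form of the second derivative estimate from \cite{BLMR}, and again a Li-Yau inequality.

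Neither computation is needed below. For the second derivative estimate we work at the maximum point in cost-exponential coordinates, a normalization borrowed from the elliptic theory of Liu, Trudinger and Wang \cite{LTW} and Figalli, Kim and McCann \cite{FKM}. The maximum principle argument is still that of \cite{MTW}. In these coordinates, however, commuting derivatives of $w$ produces two curvature terms and nothing else (see \eqref{eq:commute}), so there are no third order terms to cancel. For the convergence we use the fact that $e^\theta$ solves a heat equation in divergence form with respect to the \emph{fixed} measure $\rho$. One integration by parts then gives the rate. Energy arguments for such flows go back to Cao \cite{Ca}. For the quadratic cost, Deb, Kim, Pal and Schiebinger \cite{DKPS} wrote down the equivalent continuity equation, and deduced entropy decay from a Hessian bound and a logarithmic Sobolev inequality. From general theory we quote maximum principles, short-time existence, and the Evans-Krylov and Schauder estimates, as \cite{KSW} does, together with the Poincar\'e, Sobolev and interpolation inequalities.

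One step requires an argument that is not in \cite{KSW}. At the outset $T$ is only known to be a covering map, say with $\kappa$ sheets, and $\theta$ tends to $\ln\kappa$. The mass comparison in \cite[Section 7.1]{KSW} that gives $\theta\to0$ presupposes $\kappa=1$, while \cite[Section 7.2]{KSW} deduces $\kappa=1$ from $\theta\to0$. The usual passage from local to global $c$-convexity (see for instance \cite{LT}) relies on convexity assumptions on the domains, which Theorem~\ref{main} does not make. We obtain injectivity and optimality together by running the flow for other pairs of densities. The tool is the monotonicity of the Kantorovich functional, whose discrete counterpart is familiar from the Sinkhorn algorithm (compare \cite{Be}).

Section~\ref{S:pre} contains the definitions and Section~\ref{S:estimates} the a priori estimates. Existence, uniqueness and higher order bounds are deduced in Section~\ref{S:existence}. Section~\ref{S:convergence} proves the convergence and identifies the limit.

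\section{Preliminaries}\label{S:pre}

\subsection{The Ma-Trudinger-Wang condition}

Write $(c^{\bar sk})$ for the inverse of $(c_{k\bar s})$. On $N$ the expression
\begin{equation}\label{eq:MTW}
\MTW_{ij}^{kl}=\left(-c_{ij\bar r\bar s}+c_{ij\bar p}\,c^{\bar pm}c_{m\bar r\bar s}\right)c^{\bar rk}c^{\bar sl}
\end{equation}
is a tensor \cite{KM}, so it may be evaluated in any charts on $M$ and $\bar M$. The condition $\MTW(\delta)$ requires that, everywhere on $N$,
\[
\MTW_{ij}^{kl}V^iV^j\eta_k\eta_l\geq\delta|V|_g^2|\eta|_g^2\qquad\text{whenever }\eta(V)=0 .
\]

\subsection{Locally $c$-convex potentials and the stay-away property}

By \eqref{eq:twist} and \eqref{eq:nondeg}, the map $(x,\bar x)\mapsto(x,-D_xc(x,\bar x))$ is a diffeomorphism from $N$ onto an open set $\Omega\subset T^*M$. If $du$ takes values in $\Omega$, then \eqref{eq:T} defines $T=T_u$ as a smooth function of $(x,du)$. The matrix $w$ in \eqref{eq:theta} is then a tensor, being the Hessian of $u+c(\cdot,T(x))$ at its critical point $x$. A function $u\in C^2(M)$ is \emph{locally strictly $c$-convex} if $du$ takes values in $\Omega$ and $w>0$. This is an open condition in $C^2(M)$.

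For such $u$, differentiation of \eqref{eq:T} gives
\begin{equation}\label{eq:DT}
w_{ij}=-c_{i\bar s}T^{\bar s}_j .
\end{equation}
Thus $T$ is a local diffeomorphism, hence a covering of $\bar M$. We call its number of sheets $\kappa$ the \emph{degree} of $u$. By \eqref{eq:theta} and \eqref{eq:DT}, the pulled back measure $T^*\bar\rho=\bar\rho(T)|\det DT|\,dx$ is
\begin{equation}\label{eq:f}
T^*\bar\rho=f\rho,\qquad f:=e^{\theta}.
\end{equation}
For a bounded Borel function $h$ on $M$, the change of variables formula reads
\begin{equation}\label{eq:change}
\int_M hf\rho=\int_{\bar M}\Big(\sum_{z\in T^{-1}(\bar x)}h(z)\Big)\bar\rho .
\end{equation}
In particular $\int_Mf\rho=\kappa$.

The cost has the \emph{stay-away property} if for all $\lambda_1,\lambda_2>0$ there is $\epsilon>0$ such that every locally strictly $c$-convex $u$ satisfies
\begin{equation}\label{eq:stay}
\lambda_1\leq|\det DT_u|\leq\lambda_2\quad\Longrightarrow\quad\dist(\mathrm{graph}(T_u),\sing(c))\geq\epsilon .
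\end{equation}
Here the determinant and the distance are taken with respect to $g$ and $\bar g$.

\section{Estimates}\label{S:estimates}

In this section $u$ is a solution of \eqref{eq:flow} that is smooth and locally strictly $c$-convex on $M\times[0,l)$. Constants $C$ depend only on $c$, $\rho$, $\bar\rho$, the metrics, and upper bounds for $|\theta|$ and $w$ at $t=0$. They do not depend on $l$.

\subsection{Staying away from the singular set}

\begin{lemma}\label{L:heat}
The function $f=e^\theta$ satisfies
\begin{equation}\label{eq:heat}
\rho f_t=\partial_i\left(\rho\,w^{ij}f_j\right).
\end{equation}
\end{lemma}

\begin{proof}
The time derivative of \eqref{eq:T} is $\theta_i=-c_{i\bar s}\,\partial_tT^{\bar s}$. Comparison with \eqref{eq:DT} shows that $\partial_tT=DT(X)$, where $X^i=w^{ij}\theta_j$. So $T$ is constant along the trajectories of $-X$, and the measure $T^*\bar\rho=f\rho$ is carried by the flow of $-X$. Its continuity equation is $\partial_t(f\rho)=\partial_i(f\rho X^i)$, and $fX^i=w^{ij}f_j$.
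\end{proof}

\begin{proposition}\label{P:stay}
For all $t\in[0,l)$ we have $|\theta|\leq C$ and $C^{-1}\leq\det_gw\leq C$, and the graph of $T$ lies in a compact set $K\subset N$ that depends on the same data as $C$.
\end{proposition}

\begin{proof}
By the maximum principle for \eqref{eq:heat}, $f$ stays between its initial minimum and maximum. By \eqref{eq:f}, $|\det DT|$ is then bounded above and away from zero, and \eqref{eq:stay} provides $K$. Since $c_{i\bar s}$ and its inverse are bounded on $K$, the bounds on $\det_g w$ follow from \eqref{eq:DT}.
\end{proof}

\subsection{Second derivative estimates}

\begin{theorem}\label{T:C2}
On $M\times[0,l)$ we have $C^{-1}g\leq w\leq Cg$, and therefore
\begin{equation}\label{eq:C2}
|u_t|+|\nabla u|+|\nabla^2u|\leq C .
\end{equation}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{P:stay}, \eqref{eq:T} and \eqref{eq:theta}, only the upper bound for $w$ needs proof. Fix $l'<l$, and let the largest eigenvalue of $w$ with respect to $g$ attain its maximum over $M\times[0,l']$ at $(x_0,t_0)$. Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues there, with orthonormal eigenvectors $e_1,\dots,e_n$, and put $\bar x_0=T(x_0,t_0)$. We may assume $t_0>0$ and $\mu_1\geq1$.

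\emph{Coordinates.} By \eqref{eq:nondeg}, the map $x\mapsto D_{\bar x}c(x,\bar x_0)$ is a chart near $x_0$. Compose it with the affine map that makes $x_0$ the origin and $\partial_i=e_i$ there. In this chart each $c_{\bar s}(\cdot,\bar x_0)$ is affine, so
\begin{equation}\label{eq:flat}
c_{ij\bar s}(x,\bar x_0)=0\qquad\text{for all $x$ near $x_0$.}
\end{equation}
Let $\phi=u+c(\cdot,\bar x_0)$. Near $(x_0,t_0)$ we have $T=Y(x,D\phi)$, where $Y(x,p)$ is defined by $c_i(x,\bar x_0)-c_i(x,Y)=p_i$. Thus $Y^{\bar s}=\bar x_0^{\bar s}-c^{\bar sk}(x,\bar x_0)p_k+O(|p|^2)$. Expand
\[
w_{ij}=\phi_{ij}+c_{ij}(x,T)-c_{ij}(x,\bar x_0)
\]
in $T$ about $\bar x_0$. By \eqref{eq:flat} the linear term vanishes, and so does the second term of \eqref{eq:MTW}. Hence
\begin{equation}\label{eq:normal}
w_{ij}=\phi_{ij}-\tfrac12\MTW_{ij}^{kl}(x,\bar x_0)\,\phi_k\phi_l+O(|D\phi|^3),
\end{equation}
where the remainder is a smooth function of $(x,D\phi)$. The flow takes the form
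\begin{equation}\label{eq:local}
\phi_t=\ln\det w_{ij}+B(x,D\phi),
\end{equation}
where $B(x,p)$ is the last term of \eqref{eq:theta} with $Y(x,p)$ in place of $T$. The chart and $B$ depend smoothly on $(x_0,\bar x_0)\in K$ and on the orthonormal frame, which range over a compact set. So the first and second derivatives of $g_{ij}$ and of $B$ at the origin are bounded by $C$.

At $(x_0,t_0)$ we have $D\phi=0$. There \eqref{eq:normal} shows that $w_{ij}$ and $\phi_{ij}$ agree together with their first derivatives in $x$ and $t$. In particular $D^2\phi=\mathrm{diag}(\mu_i)$. Differentiating \eqref{eq:normal} twice then gives, with no summation,
\begin{equation}\label{eq:commute}
\partial_1^2w_{ii}-\partial_i^2w_{11}=-\MTW_{ii}^{11}\mu_1^2+\MTW_{11}^{ii}\mu_i^2 .
\end{equation}

\emph{Maximum principle.} The function $w_{11}-\mu_1g_{11}$ is nonpositive for $t\leq t_0$ and vanishes at $(x_0,t_0)$. At that point, therefore,
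\[
\phi_{11t}=\partial_tw_{11}\geq0,\qquad|\phi_{11k}|=|\partial_kw_{11}|\leq C\mu_1,\qquad\partial_i^2w_{11}\leq C\mu_1 .
\]
The middle inequality and $|D^2\phi|\leq C\mu_1$ give $\partial_1^2[B(x,D\phi)]\leq C\mu_1^2$. Apply $\partial_1^2$ to \eqref{eq:local}, and use the concavity of $\ln\det$ followed by \eqref{eq:commute}:
\[
0\leq\phi_{11t}\leq\sum_i\frac{\partial_1^2w_{ii}}{\mu_i}+C\mu_1^2
\leq\left(C\mu_1-\delta\mu_1^2\right)\sum_{i\geq2}\frac1{\mu_i}+C\mu_1^2 .
\]
For the last step, note that \eqref{eq:commute} vanishes when $i=1$, while $\MTW_{ii}^{11}\geq\delta$ and $\MTW_{11}^{ii}\mu_i\leq C\mu_1$ when $i\geq2$. So either $\mu_1\leq2C/\delta$, or $\sum_{i\geq2}\mu_i^{-1}\leq2C/\delta$. In the second case $\mu_1=\det_gw\cdot\prod_{i\geq2}\mu_i^{-1}$ is bounded by Proposition~\ref{P:stay}.
\end{proof}

\section{Proof of Theorem~\ref{main}: Existence, uniqueness and higher order bounds}\label{S:existence}

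We use the parabolic Evans-Krylov estimate in the following form (\cite{Kr}, and \cite{W} for H\"older data). Let $\mathcal S$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $Q_r=B_r\times(-r^2,0]$. There is $\alpha=\alpha(n,\Lambda)\in(0,1)$ such that a smooth solution of
\begin{equation}\label{eq:Bellman}
v_t=\min_{a\in\mathcal S}\left(a^{ij}v_{ij}+h_a(x,t)\right)\quad\text{in }Q_{2r}
\end{equation}
is bounded in $C^{2+\alpha,1+\alpha/2}(Q_r)$ in terms of $n$, $\Lambda$, $r$, $\sup|v|$ and $\sup_a\|h_a\|_{C^{\alpha,\alpha/2}(Q_{2r})}$.

\subsection*{Higher order bounds}

Let $u$ be as in Section~\ref{S:estimates}, and cover $M$ by finitely many fixed coordinate balls. By Theorem~\ref{T:C2}, $w\in\mathcal S$ for a uniform $\Lambda$. Concavity gives
\[
\ln\det w=\min_{a\in\mathcal S}\left(a^{ij}w_{ij}-\ln\det a-n\right),
\]
with the minimum at $a=w^{-1}$. So \eqref{eq:flow} has the form \eqref{eq:Bellman}, where $h_a$ is a smooth function of $(a,x,du)$ and $(x,du)$ stays in a compact subset of $\Omega$. By \eqref{eq:C2}, $du$ is uniformly Lipschitz in $x$. It is uniformly $\frac12$-H\"older in $t$, by the inequality $\|\nabla h\|_\infty^2\leq4\|h\|_\infty\|\nabla^2h\|_\infty$ applied to $h=u(\cdot,t)-u(\cdot,s)$. Hence the Evans-Krylov estimate applies uniformly to $u-u(x_0,t_0)$ on a cylinder of fixed size about any $(x_0,t_0)$ with $t_0\geq\tau>0$. Differentiating the equation and applying the interior Schauder estimates \cite[Chapter IV]{Li} repeatedly, we obtain
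\begin{equation}\label{eq:higher}
|\partial_t^j\nabla^mu|\leq C_{j,m,\tau}\qquad\text{for }j+m\geq1,\quad\tau\leq t<l .
\end{equation}

\subsection*{Existence for all time}

Suppose first that $u_0$ is smooth. Since $w>0$, the equation is strictly parabolic at $u_0$, and it has a smooth solution on a maximal interval $[0,l)$. If $l$ were finite, then by \eqref{eq:higher} $u(\cdot,t)$ would converge smoothly as $t\to l$. The limit would be locally strictly $c$-convex by Proposition~\ref{P:stay} and Theorem~\ref{T:C2}, and the solution could be continued. Thus $l=\infty$. Because $u$ is smooth on $M\times[0,1]$, \eqref{eq:higher} also holds with $\tau=0$.

If $u_0$ is only $C^2$, approximate it in $C^2$ by smooth functions. For these, $|\theta|$ and $w$ are uniformly bounded at $t=0$, so the estimates of Section~\ref{S:estimates} and \eqref{eq:higher}, with $\tau>0$, hold uniformly for the corresponding solutions. By the Arzel\`a-Ascoli theorem a subsequence converges to a solution $u$, which obeys the same estimates for $t>0$ and satisfies $|u(\cdot,t)-u_0|\leq Ct$.

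\subsection*{Uniqueness}

Let $u$ and $v$ be solutions with the same initial value, and let $\varepsilon>0$. A positive maximum of $u-v-\varepsilon t$ on $M\times[0,l']$ would occur at a positive time. There $du=dv$ and $w[u]\leq w[v]$, which gives the contradiction $\varepsilon\leq u_t-v_t=\theta[u]-\theta[v]\leq0$. Hence $u\leq v$, and $u=v$ by symmetry.

\section{Proof of Theorem~\ref{main}: Exponential convergence to the optimal map}\label{S:convergence}

\subsection{Exponential convergence}

The degree $\kappa=\int_Mf\rho$ of the solution is an integer that depends continuously on $t>0$, so it is constant. If $u_0$ is smooth, it equals the degree of $u_0$.

\begin{proposition}\label{P:converge}
There are $\beta>0$ and a smooth locally strictly $c$-convex function $u_\infty$ of degree $\kappa$ such that $\theta[u_\infty]=\ln\kappa$ and
\[
\|u(\cdot,t)-t\ln\kappa-u_\infty\|_{C^m}\leq C_me^{-\beta t}\qquad\text{for all $m$ and all $t\geq1$.}
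\]
\end{proposition}

\begin{proof}
The $\rho$-mean of $f$ is $\kappa$. By Lemma~\ref{L:heat}, the bound $w\leq Cg$, and the Poincar\'e inequality for the fixed metric $g$ and measure $\rho$, there is $\beta>0$ with
\[
\frac{d}{dt}\int_M(f-\kappa)^2\rho=-2\int_Mw^{ij}f_if_j\,\rho\leq-4\beta\int_M(f-\kappa)^2\rho .
\]
So $\|f-\kappa\|_{L^2}\leq Ce^{-2\beta t}$. The inequality $\|h\|_{H^m}^2\leq C_m\|h\|_{L^2}\|h\|_{H^{2m}}$, the bounds \eqref{eq:higher} and Sobolev embedding show that $f-\kappa$ is $O(e^{-\beta t})$ in every $C^m$. The same then holds for $u_t-\ln\kappa=\ln(f/\kappa)$, and integration in time gives $u_\infty$ and the estimate. The remaining properties of $u_\infty$ follow by passing to the limit, using Proposition~\ref{P:stay} and Theorem~\ref{T:C2}.
\end{proof}

\subsection{The limit is optimal: from local to global $c$-convexity}

It remains to prove that $\kappa=1$ and that $T_\infty$ is optimal. The hypotheses on $c$ do not involve the densities, so Proposition~\ref{P:converge} is available for \emph{every} pair $\rho,\bar\rho$. In the next two proofs we choose this pair freely, and $u$, $v$ denote functions on $M$.

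For smooth locally strictly $c$-convex functions $u$ and $v$ of the same degree $\kappa$, average $u+c(\cdot,\bar x)$ over the fibers of $T_v$:
\[
m_{u,v}(\bar x)=\frac1\kappa\sum_{z\in T_v^{-1}(\bar x)}\big(u(z)+c(z,\bar x)\big),\qquad m_u=m_{u,u}.
\]
These are smooth functions on $\bar M$.

\begin{lemma}\label{L:average}
We have $m_u\leq m_{u,v}$ on $\bar M$.
\end{lemma}

\begin{proof}
Take any smooth positive probability measure $\bar\rho$ and set $\rho=\kappa^{-1}T_v^*\bar\rho$, so that $\theta[v]=\ln\kappa$. Let $u(t)$ be the flow for this pair starting at $u$, and let $u_\infty$ be given by Proposition~\ref{P:converge}.

We first check that $h=u_\infty-v$ is constant. At a maximum point of $h$, the functions $v+sh$, $0\leq s\leq1$, have the same differential, and $w[v+sh]=(1-s)w[v]+s\,w[u_\infty]>0$. Near that point we may therefore write
\[
0=\theta[u_\infty]-\theta[v]=\int_0^1\frac{d}{ds}\theta[v+sh]\,ds=a^{ij}h_{ij}+b^ih_i,
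\]
with smooth coefficients and $(a^{ij})>0$. By the strong maximum principle the set of maximum points is open, so it is all of $M$.

Now consider the Kantorovich functional $J(u)=\int_{\bar M}m_u\,\bar\rho-\int_Mu\,\rho$. It is unchanged when a constant is added to $u$. Each $z\in T_u^{-1}(\bar x)$ is a critical point of $u+c(\cdot,\bar x)$, so the motion of the fiber does not contribute to the time derivative of $m_{u(t)}(\bar x)$. That derivative is thus the average of $\theta$ over the fiber. By \eqref{eq:change}, and since $\int_M(f/\kappa-1)\rho=0$,
\[
\frac{d}{dt}J(u(t))=\int_M\Big(\frac f\kappa-1\Big)\theta\,\rho
=\int_M\Big(\frac f\kappa-1\Big)\ln\frac f\kappa\;\rho\geq0 .
\]
Hence $J(u)\leq J(u_\infty)=J(v)$. By \eqref{eq:change} for $T_v$, this says
\[
\int_{\bar M}m_u\,\bar\rho\leq\int_{\bar M}m_v\,\bar\rho+\int_M(u-v)\,\rho=\int_{\bar M}m_{u,v}\,\bar\rho .
\]
Neither $m_u$ nor $m_{u,v}$ depends on $\bar\rho$, which was arbitrary. The lemma follows.
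\end{proof}

\begin{proposition}[Strict global $c$-convexity]\label{P:global}
If $u\in C^2(M)$ is locally strictly $c$-convex, then
\begin{equation}\label{eq:global}
u(x)+c(x,T_u(z))>u(z)+c(z,T_u(z))\qquad\text{for all }x\neq z .
\end{equation}
In particular $T_u$ is a diffeomorphism.
\end{proposition}

\begin{proof}
First let $u$ be smooth, of degree $\kappa$. We claim that
\begin{equation}\label{eq:lower}
m_u(\bar x)\leq u(x)+c(x,\bar x)\qquad\text{for all }(x,\bar x)\in M\times\bar M.
\end{equation}
We may assume $c(x,\bar x)<\infty$. Given open sets $U\ni x$ and $V\ni\bar x$, choose densities with $\rho(M\setminus U)<1/(2\kappa)$ and $\bar\rho(V)>1/2$. Proposition~\ref{P:converge}, applied to the flow starting at $u$, yields $v$ of degree $\kappa$ with $T_v^*\bar\rho=\kappa\rho$. By \eqref{eq:change},
\[
\bar\rho\big(T_v(M\setminus U)\big)\leq\kappa\,\rho(M\setminus U)<\bar\rho(V).
\]
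So there is $\bar y\in V$ whose whole fiber $T_v^{-1}(\bar y)$ lies in $U$. By Lemma~\ref{L:average}, some point $y$ of this fiber satisfies $m_u(\bar y)\leq u(y)+c(y,\bar y)$, and $(y,\bar y)\in N\cap(U\times V)$. Shrinking $U$ and $V$ proves \eqref{eq:lower}, because $c$ is continuous on the set where it is finite.

By \eqref{eq:lower}, none of the $\kappa$ numbers averaged in $m_u(\bar x)$ is below their average, so each of them equals $m_u(\bar x)$. Taking $\bar x=T_u(z)$ in \eqref{eq:lower} now gives \eqref{eq:global} with $\geq$ in place of $>$, for every smooth $u$.

Next let $u$ be $C^2$, and let $x\neq z$ with $c(x,T_u(z))<\infty$. Choose a smooth $\tilde u$ with the same value and differential as $u$ at $z$ and with $\tilde u(x)<u(x)$, so close to $u$ in $C^2$ that it is locally strictly $c$-convex. Then $T_{\tilde u}(z)=T_u(z)$, and the weak inequality for $\tilde u$ implies the strict inequality for $u$.

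Finally, if $T_u(x)=T_u(z)$ with $x\neq z$, then \eqref{eq:global} contradicts the same inequality with $x$ and $z$ exchanged. So the covering $T_u$ has one sheet.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Return to the given densities. Existence and uniqueness were shown in Section~\ref{S:existence}. Proposition~\ref{P:global} gives $\kappa=1$, so Proposition~\ref{P:converge} and \eqref{eq:higher} give \eqref{eq:conclusion} and $\theta[u_\infty]=0$. By \eqref{eq:f}, the diffeomorphism $T_\infty$ pushes $\rho$ forward to $\bar\rho$. By \eqref{eq:global},
\[
c(x,\bar x)\geq m_{u_\infty}(\bar x)-u_\infty(x),
\]
with equality exactly when $\bar x=T_\infty(x)$. For any map $F$ with $F_\#\rho=\bar\rho$ we conclude that
\[
\int_Mc(x,F(x))\,\rho\geq\int_{\bar M}m_{u_\infty}\,\bar\rho-\int_Mu_\infty\,\rho=\int_Mc(x,T_\infty(x))\,\rho ,
\]
with equality only if $F=T_\infty$ almost everywhere.
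\end{proof}

\begin{remark}
Proposition~\ref{P:global} contains \cite[Corollary 7.1]{KSW}, which says that locally strictly $c$-convex functions are globally $c$-convex. Its proof uses \eqref{eq:stay} for all $\lambda_1,\lambda_2$, as Theorem~\ref{main} permits. Everything up to Proposition~\ref{P:converge} uses \eqref{eq:stay} for a single pair $\lambda_1,\lambda_2$, determined by $u_0$, $\rho$ and $\bar\rho$.
\end{remark}

\end{document}
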